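\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{exa}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\numberwithin{equation}{section}

\title[A Barth--Lefschetz theorem for aligned Hilbert schemes]{A Barth--Lefschetz theorem for aligned Hilbert schemes.\\ Irreducibility in the general projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^N$ be a smooth projective variety of codimension $c$. Gruson and Peskine proved that the locus $X_k$ of $k$-fold points of the projection of $X$ from a general point has the expected dimension and a smooth normalization. They conjectured that it is irreducible if $(k+1)(c-1)<N-1$. We prove this up to an additive constant independent of $k$: it is enough that $(k+3)(c-1)+(c+1)^2/4<N-1$. We also show that the normalization has the cohomology of a projective space in low degrees, and we treat the loci with prescribed multiplicities.
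\end{abstract}

\maketitle

\section{Introduction}

Project a smooth complex surface $S\subset\PP^4$ from a general point. There are two classical facts about the double locus of the image. The first is local: this locus is a curve, singular only at the triple points. The second is global and is due to Franchetta: the curve is irreducible, unless $S$ is the projected Veronese surface.

Gruson and Peskine \cite{GP} extended the first fact to all dimensions. Let $X\subset\PP^N$ be a smooth connected complex projective variety of dimension $n$ and codimension $c\geq2$, and let $\pi:X\to\PP^{N-1}$ be the projection from a general point $o$. For $k=k_1+\dots+k_r$, let $X_{\{k_1,\dots,k_r\}}\subset\PP^{N-1}$ be the set of lines $L$ through $o$ such that $L\cap X$ contains a divisor $\sum k_ix_i$ of $L$. The points $x_i$ need not be distinct. When all $k_i$ equal $1$ we write $X_k$. The General Projection Theorem of \cite{GP} asserts that $X_{\{k_1,\dots,k_r\}}$ is empty or of pure dimension $N-1+r-kc$, and that its normalization is smooth. The case $r=1$ goes back to Mather \cite{M}. Ran \cite{R2} gave another proof, and extended the theorem to other ambient spaces and to certain fibers of projections from larger centers.

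This paper is about the second fact. Gruson and Peskine conjectured \cite[Conjecture 5.9, 1)]{GP} that $X_k$ is irreducible (or empty) whenever
\begin{equation}\label{conj}
(k+1)(c-1)<N-1 .
\end{equation}
Zak proposed a related connectedness conjecture \cite[Conjecture 5.10]{GP}. The case $k=2$ was studied by Lopez and Ran \cite{LR}, and the triple curve of a threefold in $\PP^5$ by De Poi, Mezzetti and Sierra \cite{DMS}. For arbitrary $k$, B\'ezout's theorem gives irreducibility when $k(2c-1)\leq N-1$ (see Remark \ref{bezout}). This covers at most about half of the values of $k$ allowed by \eqref{conj}. We cover all but a number of them which is bounded in terms of $c$ alone.

Throughout the paper we put
$$e=c-1,\qquad d_k=N-1-ke,\qquad \mu=\left\lfloor (c+1)^2/4\right\rfloor .$$
Singular cohomology has complex coefficients, and $h$ is the pull-back of the hyperplane class of $\PP^{N-1}$. We say that $H^i$ is \emph{standard} if it is zero when $i$ is odd, and spanned by $h^{i/2}$ when $i$ is even.

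\begin{theo}[Irreducibility Theorem]\label{main}
Assume that $X_k$ is not empty and that
\begin{equation}\label{range}
(k+3)(c-1)+\mu<N-1 .
\end{equation}
Let $k=k_1+\dots+k_r$ with $k_i>0$, and put $d=N-1+r-kc$.

1) The locus $X_k$ is irreducible. More generally, $X_{\{k_1,\dots,k_r\}}$ is nonempty if $d\geq0$ and irreducible if $d\geq1$.

2) The group $H^i$ of the normalization of $X_{\{k_1,\dots,k_r\}}$ is standard for
$$i<\min\big(d,\ N-1-(k+2)(c-1)-\mu\big).$$
\end{theo}

\begin{rems}
1) The coefficient of $k$ in \eqref{range} is optimal, since $X_k$ is finite when $k(c-1)=N-1$ (Example \ref{ci}).

2) For $c=3$ and $c=4$, condition \eqref{range} reads $(k+5)(c-1)<N-1$. In general, at most $c/4+5$ values of $k$ satisfy \eqref{conj} and not \eqref{range}, whatever $N$ is. For large $c$, Remark \ref{LNrem} lowers this number to $O(\sqrt c)$.

3) No assumption is made on the degree or on the equations of $X$. Hartshorne's conjecture \cite{H} predicts that $X$ is a complete intersection in the range \eqref{range}. The theorem confirms unconditionally a consequence of that prediction.
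\end{rems}

As in \cite{GP}, it is better to order the points. Let $OH_{(k_1,\dots,k_r)}(X)$ be the aligned ordered Hilbert scheme, which parametrizes lines $L$ with points $x_1,\dots,x_r\in L$ such that $\sum k_ix_i\subset X$. Let $\theta_{(k_1,\dots,k_r)}$ be the map from its universal line to $\PP^N$, and let $D_{(k_1,\dots,k_r)}$ be the fiber over $o$. When all $k_i$ equal $1$ we write $OH_k$, $\theta_k$ and $D_k$. We use the main result of Gruson and Peskine in the following form \cite[Theorem 1.6]{GP}:
\begin{itemize}
\item[(GP)] \emph{For $o$ general, each scheme $D_{(k_1,\dots,k_r)}$ is empty or smooth of pure dimension $N-1+r-kc$.}
\end{itemize}
In particular $D_k$ has dimension $d_k$. Condition \eqref{conj} says $d_k>e$, and condition \eqref{range} says $d_k>3e+\mu$. Theorem \ref{main} is deduced from the next statement.

\begin{theo}[Barth--Lefschetz Theorem for Aligned Hilbert Schemes]\label{barth}
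Assume that $d_k>3e+\mu$ and that the general fiber $D_k$ of $\theta_k$ is not empty. Then $D_k$ is connected, and $H^i(D_k)$ is standard for $i<d_k-2e-\mu$.
\end{theo}

We shall see that $D_k$ is a smooth subvariety of codimension $kc$ in a projective space. Barth's theorem \cite{B} therefore shows that $H^i(D_k)$ is standard for $i\leq d_k-kc$. Theorem \ref{barth} replaces $kc$ by a number which does not depend on $k$.

The case $r=1$ of Theorem \ref{main} completes Mather's smoothness theorem.

\begin{coro}
Assume \eqref{range} and $kc<N$. The points $x\in X$ at which the line $ox$ meets $X$ with multiplicity at least $k$ form a smooth variety, which is irreducible if it is not empty.
\end{coro}

We do not prove the conjecture in the whole range \eqref{conj} when $c\geq3$. In that range we obtain the following.

\begin{theo}\label{full}
1) If $c=2$ and $D_k\neq\emptyset$, then $H^i(D_k)$ is standard for $i\leq d_k-2$. In particular, \eqref{conj} implies that $X_k$ is irreducible.

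2) Let $c\geq 2$ and $k\geq2$. Assume \eqref{conj} and $X_{k+1}\neq\emptyset$. Then distinct connected components of $D_k$ lie on distinct irreducible components of $OH_k$.
\end{theo}

In section 2 we study the map $\iota:D_k\to D_{k-1}$ which forgets the last point. The main observation is Proposition \ref{shift}: the pull-back of the conormal bundle of $D_{k-1}$ is a \emph{quotient} of the conormal bundle of $D_k$ \emph{twisted by $\OO(-1)$}.

In section 3 we prove a vanishing theorem for the symmetric powers of such quotients. It builds on the vanishing theorem for thickenings of Bhatt, Blickle, Lyubeznik, Singh and Zhang \cite{BBLSZ} and on a theorem of Le Potier.

In section 4 we deduce that a class of low degree on $D_{k-1}$ becomes a multiple of a power of $h$ on each component of $D_k$. Theorem \ref{barth} then follows by an induction which uses the Gysin map and the hard Lefschetz theorem, as in Hartshorne's proof of Barth's theorem \cite{H}.

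Theorem \ref{full} is proved in section 5. Section 6 contains examples and questions.

\section{The general fiber and its conormal bundle}

Choose coordinates $(y,z)=(y_0,\dots,y_{N-1},z)$ such that $o$ is the point $y=0$. Let $T_k$ be the open set $y\neq0$ of the space $\PP^{N+k-1}$ with coordinates $(y,z_1,\dots,z_k)$. It parametrizes lines through $o$ with $k$ marked points $x_i=(y,z_i)$ different from $o$. Thus $T_0=\PP^{N-1}$ and $T_1=\PP^N\setminus\{o\}$, and $T_k$ is the total space of $\OO(1)$ over $T_{k-1}$. On each $T_k$, the bundle $\OO(1)$ is pulled back from $\PP^{N-1}$.

Let $\ZZ_k\subset T_k\times_{T_0}T_1$ be the divisor $\prod_{i}(z-z_i)=0$, with its projections
$$\varphi:\ZZ_k\to T_k,\qquad \psi:\ZZ_k\to T_1 .$$
The map $\varphi$ is finite and flat of degree $k$. By definition (see \cite[Proposition 2.1]{GP}), $D_k$ is the largest closed subscheme of $T_k$ over which $\psi$ factors through $X$. It is closed in the $k$-fold fiber product of $X$ over $\PP^{N-1}$, so it is projective and finite over $\PP^{N-1}$. By (GP), it is a smooth closed subscheme of codimension $kc$ in $\PP^{N+k-1}$.

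We have $D_0=\PP^{N-1}$ and $D_1=X$. Forgetting $z_k$ defines a finite map $\iota:D_k\to D_{k-1}$. This tower is of the kind used by Kleiman \cite{K} for multiple point formulas.

\begin{lem}\label{sections}
1) The scheme $D_{(k_1,\dots,k_r)}$ is obtained from $D_k$ by $k-r$ successive hyperplane sections. Each of them is a smooth divisor in the preceding one.

2) If $d_k\geq1$, every connected component of $D_k$ is stable under the permutations of $x_1,\dots,x_k$.
\end{lem}

\begin{proof}
1) Merging two marked points amounts to cutting with a hyperplane $z_i=z_j$. All the intermediate schemes are smooth of the expected dimension by (GP).

2) A component of positive dimension meets the hyperplane $z_i=z_j$. It therefore contains a fixed point of the transposition $(i\,j)$.
\end{proof}

\begin{rem}\label{bezout}
If $2kc\leq N+k-1$, any two components of $D_k$ meet in $\PP^{N+k-1}$. Then $D_k$ is connected and $X_k$ is irreducible.
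\end{rem}

Let $N_X$ be the normal bundle of $X$ in $\PP^N$, and let $E_k$ be the conormal bundle of $D_k$ in $\PP^{N+k-1}$.

\begin{pro}\label{shift}
There is an exact sequence of vector bundles on $D_k$
$$0\to x_k^*N_X^*\to E_k\to(\iota^*E_{k-1})(1)\to0 .$$
\end{pro}

\begin{proof}
We first show that $E_k^*\simeq\varphi_*\psi^*N_X$, where $\varphi$ and $\psi$ are restricted to the part of $\ZZ_k$ lying over $D_k$.

Fix a point of $D_k$. In a neighborhood of the finite set $\{x_1,\dots,x_k\}$, the ideal of $X$ has a system of $c$ generators $f=(f_1,\dots,f_c)$. Near our point, $D_k$ is then the zero scheme in $T_k$ of the section $s_f=\psi^*f$ of the bundle $\varphi_*\OO_{\ZZ_k}^{\,c}$. This bundle has rank $kc$, and $D_k$ is smooth of codimension $kc$. Hence $ds_f$ is an isomorphism from $E_k^*$ onto the restriction of this bundle to $D_k$.

Any other system of generators has the form $gf$, with $g$ an invertible matrix. Replacing $f$ by $gf$ multiplies by $g$ both $ds_f$ and the trivialization $df:N_X\to\OO_X^c$. So the local isomorphisms $(df)^{-1}\circ ds_f$ glue, as claimed.

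Now write $\ZZ_k=\ZZ'+\Sigma$, where $\ZZ'$ is the pull-back of $\ZZ_{k-1}$ and $\Sigma$ is the section $z=z_k$. Multiplication by the linear form $z-z_k$ gives an exact sequence
$$0\to\OO_{\ZZ'}(-1)\to\OO_{\ZZ_k}\to\OO_\Sigma\to0 .$$
Its terms are flat over $T_k$, so it remains exact over $D_k$. Tensoring with $\psi^*N_X$ and applying $\varphi_*$, we get
$$0\to(\iota^*E_{k-1}^*)(-1)\to E_k^*\to x_k^*N_X\to0 .$$
The sequence of the statement is the dual one.
\end{proof}

We denote by $\iota_*:H^i(D_k)\to H^{i+2e}(D_{k-1})$ the Gysin map.

\begin{lem}\label{self}
There is a class $\omega\in H^{2c}(D_k)$ such that $h\cdot\iota^*\iota_*\beta=\omega\cdot\beta$ for all $\beta\in H^*(D_k)$.
\end{lem}

\begin{proof}
Let $g:C\to D_{k-1}$ be the $\PP^1$-bundle obtained by adding a section at infinity to the total space of $\OO(1)$. We have a closed embedding $j:D_k\to C$ of codimension $c$, with $g\circ j=\iota$. Its image does not meet the section at infinity. Let $\xi$ be the class of the zero section, so that $j^*\xi=h$.

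Write $j_*\beta=g^*\gamma_0+\xi\cdot g^*\gamma_1$. Restricting to the section at infinity gives $\gamma_0=0$, and applying $g_*$ gives $\gamma_1=\iota_*\beta$. Hence $j^*j_*\beta=h\cdot\iota^*\iota_*\beta$. By the self-intersection formula, we can take for $\omega$ the top Chern class of the normal bundle of $j$.
\end{proof}

\section{A vanishing theorem for quotients of a conormal bundle}

We use the following theorem of Le Potier (\cite{LP}, see \cite[Theorem 2.3]{LN2}), written in its Serre dual form. If $G$ is an ample bundle of rank $c$ on a smooth projective variety $Y$ of dimension $d$, and $1\leq j\leq c$, then
\begin{equation}\label{lepotier}
H^a(Y,\Omega_Y^b\otimes\Lambda^jG^*)=0\qquad\text{for } a+b<d-j(c-j).
\end{equation}

\begin{pro}\label{vanishing}
Let $Y\subset\PP^M$ be a smooth closed subscheme of pure dimension $d$, with conormal bundle $E$. Let $S\subset E$ be a subbundle of rank $c$, and put $F=E/S$. Then
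$$H^i\big(Y,(\Sym^mF)(t)\big)=0\qquad\text{for all } m\geq0,\ t<0,\ i<d-\mu .$$
\end{pro}

The bound involves the rank of $S$, and neither $m$ nor the codimension of $Y$. The case $S=0$ is essentially \cite[Theorem 1.4]{BBLSZ}. We follow the idea of that paper, which is to reduce to the Kodaira--Akizuki--Nakano theorem.

\begin{proof}
Fix $j$ with $0\leq j\leq c$.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
H^a\big(Y,\Omega_Y^b\otimes\Lambda^jS\otimes\OO(t)\big)=0\qquad\text{for } t<0,\ a+b<d-j(c-j).
\end{equation}
For $j=0$ this is the Kodaira--Akizuki--Nakano theorem. Let $j\geq1$. The bundle $S^*$ is a quotient of the normal bundle of $Y$, so it is ample. By \cite{BG} there is a finite surjective map $f:Y'\to Y$, with $Y'$ smooth, and an ample line bundle $A$ with $A^{j}=f^*\OO(-t)$. The bundle $G=f^*S^*\otimes A$ is ample, and $\Lambda^jG^*=f^*(\Lambda^jS\otimes\OO(t))$. The trace makes $\Omega_Y^b$ a direct summand of $f_*\Omega^b_{Y'}$. So \eqref{step1} follows from \eqref{lepotier} on $Y'$.

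\emph{Step 2.} We claim that for all $m\geq0$
\begin{equation}\label{step2}
H^i\big(Y,\Sym^mE\otimes\Lambda^jS\otimes\OO(t)\big)=0\qquad\text{for } t<0,\ i<d-j(c-j).
\end{equation}
For $m=0$ this is \eqref{step1} with $b=0$. We proceed by induction on $m$. Put $W=H^0(\PP^M,\OO(1))$ and let $Q$ be the cokernel of the inclusion $E\to W\otimes\OO_Y(-1)$. By the Euler sequence, $Q$ is an extension of $\OO_Y$ by $\Omega_Y^1$. So $\Lambda^mQ$ is an extension of $\Omega_Y^{m-1}$ by $\Omega_Y^m$. Consider the exact Koszul complex
\begin{multline*}
0\to\Sym^mE\to\Sym^{m-1}E\otimes W\otimes\OO(-1)\to\cdots\\
\cdots\to\Lambda^mW\otimes\OO(-m)\to\Lambda^mQ\to0 .
\end{multline*}
It shows that the group in \eqref{step2} vanishes if the following groups do:
\begin{gather*}
H^{i-l+1}\big(\Sym^{m-l}E\otimes\Lambda^jS\otimes\OO(t-l)\big)\qquad(1\leq l\leq m),\\
H^{i-m}\big(\Lambda^mQ\otimes\Lambda^jS\otimes\OO(t)\big).
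\end{gather*}
The first ones vanish by induction. The last one vanishes by \eqref{step1}, applied with $a=i-m$ and $b=m-1,\,m$.

\emph{Step 3.} The bundle $\Sym^mF$ has a Koszul resolution on the left, whose $j$-th term is $\Lambda^jS\otimes\Sym^{m-j}E$ for $0\leq j\leq\min(m,c)$. So it suffices that
$$H^{i+j}\big(\Lambda^jS\otimes\Sym^{m-j}E\otimes\OO(t)\big)=0$$
for all these $j$. By \eqref{step2} this holds if $i<d-j(c+1-j)$, and $j(c+1-j)\leq\mu$.
\end{proof}

\section{Proof of Theorems \ref{barth} and \ref{main}}

\begin{pro}\label{restriction}
Let $k\geq1$ and $i<d_k-\mu$, and let $\alpha\in H^i(D_{k-1})$. If $i$ is odd, then $\iota^*\alpha=0$. If $i$ is even, then $\iota^*\alpha$ is a multiple of $h^{i/2}$ on each connected component of $D_k$.
\end{pro}

We first derive the two theorems from this proposition.

\begin{proof}[Proof of Theorem \ref{barth}]
We use induction on $k$, starting from $D_0=\PP^{N-1}$. Let $k\geq 1$. The hypotheses for $k$ imply those for $k-1$, so $D_{k-1}$ is connected. Since
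$$2e<d_k-e-\mu=d_{k-1}-2e-\mu,$$
the group $H^{2e}(D_{k-1})$ is standard.

Let $A$ be a connected component of $D_k$, and let $1_A\in H^0(D_k)$ be its characteristic function. Then $\iota_*1_A=a\,h^e$, with $a=\deg A/\deg D_{k-1}>0$. Lemma \ref{self} gives
$$\omega\cdot1_A=a\,h^c\qquad\text{in } H^{2c}(D_k).$$
The left side vanishes on every component other than $A$. The right side vanishes on no component, because $h$ is ample and $d_k\geq c$. Hence $D_k=A$ is connected, and $\omega=a\,h^c$.

Now let $\beta\in H^i(D_k)$ with $i<d_k-2e-\mu$. Proposition \ref{restriction} applies to the class $\iota_*\beta$, which has degree $i+2e$. It shows that
$$a\,h^c\cdot\beta=h\cdot\iota^*\iota_*\beta$$
is zero for $i$ odd, and is a multiple of $h^{c+i/2}$ for $i$ even. Since $i\leq d_k-c$, multiplication by $h^c$ is injective on $H^i(D_k)$, by the hard Lefschetz theorem. So $H^i(D_k)$ is standard.
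\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=D_{(k_1,\dots,k_r)}$. By Lemma \ref{sections}, $D$ is not empty if $d\geq0$. By the same lemma and the Lefschetz hyperplane theorem, $H^i(D_k)\to H^i(D)$ is bijective for $i<d$. In particular $D$ is smooth and connected if $d\geq1$. As $X_{\{k_1,\dots,k_r\}}$ is the image of $D$, this proves 1).

Let $\Gamma$ be the group of permutations of $x_1,\dots,x_r$ which preserve the multiplicities. By (GP), the lines on which two of the $x_i$ coincide, or which meet $X$ in length greater than $k$, form a set of dimension less than $d$. So the finite map $D/\Gamma\to X_{\{k_1,\dots,k_r\}}$ is birational, and it is the normalization. Since $H^i(D/\Gamma)=H^i(D)^\Gamma$, assertion 2) follows from Theorem \ref{barth}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{restriction}]
We may assume that $i>0$ and that $\alpha$ has pure Hodge type $(p,q)$. After complex conjugation, we may also assume $p\geq q$.

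Let $Y$ be a connected component of $D_k$, and keep the notation $\iota$ for the map $Y\to D_{k-1}$. Let $P=\PP^{N+k-2}$ be the ambient space of $D_{k-1}$. On $Y$ put $E'=\iota^*E_{k-1}$, and let $\Theta^l$ be the pull-back of $\Omega_P^l$. The map $\iota^*$ factors as
$$H^q(D_{k-1},\Omega^p_{D_{k-1}})\to H^q(Y,\iota^*\Omega^p_{D_{k-1}})\to H^q(Y,\Omega_Y^p).$$

We claim that $H^q(Y,\Theta^p)\to H^q(Y,\iota^*\Omega^p_{D_{k-1}})$ is surjective. The conormal sequence of $D_{k-1}$ in $P$ gives an exact complex of bundles on $Y$
$$0\to\Sym^pE'\to\Sym^{p-1}E'\otimes\Theta^1\to\cdots\to E'\otimes\Theta^{p-1}\to\Theta^p\to\iota^*\Omega^p_{D_{k-1}}\to0 .$$
So it is enough to show that
\begin{equation}\label{obstruction}
H^{q+m}(Y,\Sym^mE'\otimes\Theta^{p-m})=0\qquad\text{for }1\leq m\leq p .
\end{equation}
By Proposition \ref{shift} we have $E'=F(-1)$, where $F$ is the quotient of the conormal bundle of $Y$ by a subbundle of rank $c$. Hence $\Sym^mE'=(\Sym^mF)(-m)$. For $m\geq1$, Proposition \ref{vanishing} gives
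$$H^a\big(Y,(\Sym^mE')(t)\big)=0\qquad\text{for } a<d_k-\mu \text{ and all } t\leq0 .$$
The value $t=0$ is now included, thanks to the twist in Proposition \ref{shift}. With $W=H^0(P,\OO(1))$, we have the exact sequences
\begin{equation}\label{euler}
0\to\Theta^l\to\Lambda^lW\otimes\OO_Y(-l)\to\Theta^{l-1}\to0,\qquad \Theta^0=\OO_Y .
\end{equation}
By induction on $l$ they give $H^a(\Sym^mE'\otimes\Theta^l)=0$ for all $l\geq 0$ and $a<d_k-\mu$. As $q+m\leq i<d_k-\mu$, this proves \eqref{obstruction} and the claim.

It remains to compute $H^q(Y,\Theta^p)$. We have $q<d_k$. By \eqref{euler} and Kodaira's vanishing theorem, the iterated coboundary
$$H^0(Y,\Theta^{p-q})\to H^q(Y,\Theta^p)$$
is surjective. If $p>q$, the source is zero by \eqref{euler}, so $\iota^*\alpha=0$. If $p=q$, the source is spanned by $1$. Its image is the pull-back of a generator of $H^p(P,\Omega_P^p)$, so $\iota^*\alpha$ is a multiple of $h^p$ on $Y$.
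\end{proof}

\begin{rem}\label{LNrem}
In assertion 1) of Theorem \ref{main}, one can replace $\mu$ by $c(2\sqrt c+1)$.

Indeed, to prove that $D_k$ is connected, it is enough to carry through the induction the statement that $D_l$ is connected and $H^{e,e}(D_l)=\CC h^e$, for $l<k$. This uses Proposition \ref{restriction} only for classes of type $(2e,2e)$. Then $m\leq2e$ in Proposition \ref{vanishing}, and \eqref{step1} is used only for $b\leq2e$.

Laytimi and Nahm (\cite{LN1}, see \cite[Theorem 2.7]{LN2}) proved that the group in \eqref{lepotier} also vanishes for $a+b<d-\rho(c-j)$, where $\rho$ is the largest integer with $\binom\rho2\leq b$. For $b\leq2e$ we have $1\leq\rho<2\sqrt c+1$. So in Step 3 the number $j(c+1-j)$ can be replaced by $j+(2\sqrt c+1)(c-j)$, which is at most $c(2\sqrt c+1)$.
\end{rem}

\section{Proof of Theorem \ref{full}}

The next lemma is a form of the Chern class computation which Ran used to count multisecants in codimension two \cite{R1}.

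\begin{lem}\label{chern}
Assume $n\geq3c-2$. Let $l\geq1$ be such that $D_{l+1}\neq\emptyset$ and $d_{l+1}\geq1$. Then $\iota_*h=a\,h^c$ in $H^{2c}(D_l)$, for some $a>0$. In particular every connected component of $D_l$ meets the image of $D_{l+1}$.
\end{lem}

\begin{proof}
Work over $D_l$, and let $\Sigma$ be the section $z=z_l$. The ideal of $X$ maps to the kernel of $\OO_{\ZZ_l+\Sigma}\to\OO_{\ZZ_l}$, which is $\OO_\Sigma(-l)$. This defines a section of $(x_l^*N_X)(-l)$. The map $\iota$ identifies the hyperplane section $z_{l+1}=z_l$ of $D_{l+1}$ with the zero scheme of this section, which therefore has codimension $c$. So $\iota_*h$ is the top Chern class of $(x_l^*N_X)(-l)$.

By Barth's theorem, $H^i(X)$ is standard for $i\leq n-c$. Thus $c_j(N_X)$ is a multiple of $h^j$ for $j<c$. The same holds for $j=c$ by the self-intersection formula. Hence $\iota_*h=a\,h^c$, and comparing degrees gives $a>0$. Since $d_l\geq c$, this class is nonzero on every component of $D_l$.
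\end{proof}

\begin{proof}[Proof of Theorem \ref{full}, 1)]
Put $d=d_k=n+1-k$. We may assume $d\geq2$.

Suppose first that $n=3$ and $k=2$, and that the surface $D_2$ is disconnected. Cut $X$ by a general hyperplane through $o$. By Lemma \ref{sections}, 2), we get a smooth surface in $\PP^4$ whose general projection has a reducible double curve. By Franchetta's theorem (see \cite[Theorem 5.8]{GP}) it is a Veronese surface. This is impossible, because a Veronese surface is not a hyperplane section of a smooth threefold.

In the other cases $k\leq 1$ or $n\geq4$, and we use induction on $k$, starting from $D_0$. We have $\iota_*1=a\,h$ with $a>0$. This is clear for $k=1$. For $k\geq2$ it follows from Lemma \ref{chern} and the hard Lefschetz theorem on $D_{k-1}$, which has dimension $d+1\geq3$. Thus $\omega=a\,h^2$ in Lemma \ref{self}.

If the assertion fails, $D_k$ carries a nonzero primitive class $\beta$ of pure type $(p,q)$ and of degree $i=p+q\leq d-2$, which is orthogonal to the powers of $h$. The class $\gamma=\iota_*\beta$ has type $(p+1,q+1)$. Since $H^i(D_{k-1})$ is standard, $\gamma\,h^{d-i}$ is orthogonal to it, and so is zero. In other words, $\gamma$ is primitive. As $d-i-1\geq1$, Lemma \ref{self} gives
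$$\int_{D_{k-1}}\gamma\,\bar\gamma\,h^{d-i-1}=a\int_{D_k}\beta\,\bar\beta\,h^{d-i}.$$
Multiply both sides by $(\sqrt{-1})^{p-q}(-1)^{i(i-1)/2}$. By the Hodge--Riemann relations in degrees $i$ and $i+2$, the right side becomes positive and the left side becomes negative or zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{full}, 2)]
We begin with an observation of Gruson and Peskine \cite[Corollary 3.6]{GP}. Let $\zeta=(L,x_1,\dots,x_k)\in D_k$, with the $x_i$ distinct. Then $\theta_k$ is smooth at $(\zeta,w)$ for \emph{every} point $w\in L\setminus\{x_1,\dots,x_k\}$.

To see this, write $\PP^N=\PP(V)$ and denote affine cones by a hat. The $kc$ equations of $\theta_k^{-1}(w)$ have independent differentials at $\zeta$ if and only if the map
$$V/\hat L\to\bigoplus_i V/(\hat L+\hat T_{x_i}X)$$
is surjective. This condition does not involve $w$, and it holds for $w=o$ by (GP).

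Let $\mathcal A$ be an irreducible component of $OH_k$ which meets $D_k$, and let $U$ be the universal line over $\mathcal A$. Since $o$ is general, $U$ dominates $\PP^N$. Let $g:R\to\PP^N$ be the normalization of $\PP^N$ in the algebraic closure of $\CC(\PP^N)$ in $\CC(U)$. On the smooth locus of $U$, the map $\theta_k$ factors through $R$. It suffices to show that $g$ is birational, for then the general fiber of $U\to\PP^N$ is irreducible.

There are connected components $A\subset\mathcal A$ of $D_k$ and $A^+$ of $D_{k+1}$ such that $\iota(A^+)\subset A$. For $k=2$ this holds because $OH_2$, the blow-up of the diagonal of $X\times X$, is irreducible. For $k\geq3$ we have $n>ke\geq3c-3$, and Lemma \ref{chern} applies.

Choose $(L,x_1,\dots,x_{k+1})\in A^+$ with the $x_i$ distinct, and let $\zeta_i\in D_k$ be obtained by omitting $x_i$. Since $d_{k+1}\geq1$, Lemma \ref{sections}, 2) shows that all the $\zeta_i$ lie in $A$. They are smooth points of $OH_k$, so each of them defines a lifting $\ell_i:L\to R$ of the inclusion of $L$.

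Let $w\in L$ be different from the $x_j$ with $j\neq i$. As $\theta_k$ is smooth at $(\zeta_i,w)$, the map $g$ has a local analytic section through $\ell_i(w)$. Since $R$ is normal, $g$ is \'etale at $\ell_i(w)$. The connected set $A$ maps to a single point of $g^{-1}(o)$, so the $\ell_i$ agree at $o$. As $g$ is \'etale there, they are all equal to one lifting $\ell$. Letting $i$ vary, we conclude that $g$ is \'etale at every point of $\ell(L)$.

Thus $g$ identifies the formal completion of $R$ along $\ell(L)$ with that of $\PP^N$ along $L$. By a theorem of Hironaka and Matsumura \cite{HM}, every formal rational function along a line of $\PP^N$ is rational. Hence $\CC(R)=\CC(\PP^N)$.
\end{proof}

\section{Examples and questions}

\begin{exa}\label{ci}
Let $X$ be a smooth complete intersection of degrees $a_1,\dots,a_c\geq k\geq2$. Then $D_k$ is cut out in $\PP^{N+k-1}$ by the divided differences of the equations of $X$ with respect to $z$. These have degrees $a_i-j$ for $0\leq j<k$, and
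$$E_k=\bigoplus_{i=1}^c\ \bigoplus_{j=0}^{k-1}\OO(j-a_i).$$
The summands with $j=0$ add up to $x_k^*N_X^*$, and the others to $(\iota^*E_{k-1})(1)$, in agreement with Proposition \ref{shift}.

If $k(c-1)=N-1$, the locus $X_k$ consists of $(k!)^{c-1}\prod_i\binom{a_i}{k}>1$ points. So the coefficient of $k$ in \eqref{range} cannot be lowered.
\end{exa}

\begin{exa}
For the projected Veronese surface, $X_2$ is a union of three lines. For the Palatini threefold, $X_3$ is a union of four lines \cite[Examples 5.1 and 5.3]{GP}. In both cases $c=2$ and $d_k=1$. So the bound $d_k-2$ in Theorem \ref{full}, 1) cannot be replaced by $d_k-1$.

For each of the four projected Severi varieties we have $3(c-1)=N-1$, the locus $X_3$ is a point, and $X_2$ has three components \cite[Example 5.2]{GP}. Yet $OH_2$ is irreducible. So the strict inequality is needed in Theorem \ref{full}, 2).
\end{exa}

For $c\geq3$, our results do not settle the conjecture of Gruson and Peskine in the window $e<d_k\leq3e+\mu$. Nor do they address the second part of that conjecture, which concerns the case $d_k=e$. When $X_{k+1}\neq\emptyset$, Theorem \ref{full}, 2) reduces the first part to the following question.

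\begin{ques}
Assume \eqref{conj}. Is there only one irreducible component of $OH_k$ whose lines fill up $\PP^N$?
\end{ques}

The best form of Theorem \ref{barth} would be a positive answer to the next question. The answer is yes for $k=1$ by Barth's theorem, and for $c=2$ by Theorem \ref{full}. The case $i=0$ is the conjecture itself.

\begin{ques}
Is $H^i(D_k)$ standard for all $i\leq d_k-c$?
\end{ques}

\end{document}
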